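\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{DEF}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dVol}{dVol}
\newcommand{\Xint}{X^{\mathrm{int}}}
\newcommand{\Omegabar}{\bar{\Omega}}
\newcommand{\Dbar}{\bar{D}}
\newcommand{\Sbar}{\bar{S}}
\newcommand{\comb}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[Maps with $c$-convex potentials]{A short proof of continuity and injectivity for maps with $c$-convex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillen and Kitagawa proved that an optimal transport map is continuous and injective in the interior of the source when the cost is quantitatively quasiconvex, the densities are bounded above and below, and the target is $c$-convex. We give a short proof of their theorem. The engulfing property of sections is proved first, by comparing the volume of a section of the potential with the volume of a section of its $c$-transform. Differentiability and strict $c$-convexity follow directly. The argument uses no Aleksandrov estimate, no John ellipsoid, and no extremal points of contact sets.
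\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of main result}
Let $\Omega$ and $\Omegabar$ be open sets with compact closure in $n$-dimensional Riemannian manifolds $M$ and $\bar M$. Let $\mu=\rho\dVol_M$ and $\bar\mu=\bar\rho\dVol_{\bar M}$ be probability measures with compact supports
\[
X:=\spt\mu\subset\Omega,\qquad Y:=\spt\bar\mu\subset\Omegabar .
\]
Given a cost $c$, an \emph{optimal map} is a minimizer of
\[
\int_\Omega c(x,T(x))\,d\mu(x)
\]
among measurable maps with $T_\#\mu=\bar\mu$. Our aim is an elementary proof of the following theorem of Guillen and Kitagawa \cite[Theorem 1.1]{GK15}. Its hypotheses are recalled in Subsection~\ref{sub: setup}. Of the three derivatives of $c$ assumed in \cite{GK15}, we use only the first derivatives and the mixed second derivatives.

\begin{thm}\label{thm: OT}
Assume (Twist), (Nondeg), (DomConv) and (QQConv), and suppose that for some constants $0<\alpha_1\le\alpha_2<\infty$,
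\begin{equation}\label{eq: densities}
\alpha_1\le\frac{\rho(x)}{\bar\rho(y)}\le\alpha_2\qquad\text{for a.e. }(x,y)\in X\times Y.
\end{equation}
Then the optimal map, redefined on a null set, is continuous and injective in the interior $\Xint$ of $X$.
\end{thm}

We deduce it from a statement about potentials. The weak solutions in this statement (Definition~\ref{def: weak}) include the potential of the optimal map and the Aleksandrov solutions of \cite[Theorem 1.2]{GK15}; see Lemma~\ref{lem: potential} and Remark~\ref{rem: Aleksandrov}.

\begin{thm}\label{thm: main}
Assume (Twist), (Nondeg), (DomConv) and (QQConv). Then every weak solution $u$ is $C^1$ and strictly $c$-convex in $\Xint$.
\end{thm}

\subsection{History of the theorem}
For $c(x,y)=-x\cdot y$ these results are due to Caffarelli \cite{C90,C92}. For other costs the relevant condition, (A3w), comes from the work of Ma, Trudinger and Wang \cite{MTW05,TW09}. Loeper \cite{L09} showed that it is necessary for continuity, and found its geometric meaning. Figalli, Kim and McCann \cite{FKM13} proved injectivity and H\"older continuity under (A3w) for strongly $c$-convex targets, and V\'etois \cite{V15} gave an independent proof of injectivity and continuity. Guillen and Kitagawa \cite{GK15} dispensed with strong $c$-convexity and introduced (QQConv), which they showed to be equivalent to (A3w) for $C^4$ costs. Chen and Wang \cite{CW16} gave a further proof, under weaker conditions on the domains. The last two arguments were extended to generated Jacobian equations in \cite{GK17} and \cite{R21} respectively, and \cite{GK17} needs only two derivatives of the generating function. The recent preprint \cite{O26} addresses a different difficulty, the cut locus of the squared distance on a closed manifold.

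The proofs of Theorem~\ref{thm: OT} known to us all follow Caffarelli's plan. One bounds the depth of a section from below in terms of its volume. One also bounds the depth from above near the boundary of the section, by an Aleksandrov estimate. If a contact set is not a point, one tilts the supporting function near an extremal point until the two bounds conflict. Several cases arise, according to where that point lies. Differentiability is then a separate argument. For general costs the Aleksandrov estimate is delicate: it relies on the convex geometry of \cite{FKM13b} in \cite{FKM13}, and on the Bishop--Phelps theorem in \cite{GK15}.

\subsection{Outline of the method for the classical Monge--Amp\`ere equation}
Let $c(x,y)=-x\cdot y$, let $u$ be the convex potential, and let $v$ be its Legendre transform. Consider
\[
G(x,y)=u(x)+v(y)-x\cdot y\ge0 .
\]
The sublevel sets $S_h(y)=\{G(\cdot,y)\le h\}$ and $\Sbar_h(x)=\{G(x,\cdot)\le h\}$ are sections of $u$ and of $v$. The function $g=G(\cdot,y)-G(\cdot,y_0)+h$ is affine, and it is nonnegative on $S_h(y_0)$. It therefore satisfies the Harnack inequality
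\begin{equation}\label{eq: affine}
g(tx_0+(1-t)x_1)\ge t\,g(x_0),\qquad x_0,x_1\in S_h(y_0),\quad 0\le t\le 1 .
\end{equation}
The same holds with the two variables exchanged.

Suppose $G$ is less than $h/2$ at three corners $(x_0,y_0)$, $(x_1,y_0)$, $(x_1,y_1)$ of a rectangle, with $x_0\in\Xint$. We show that $G\le Ch$ at the fourth corner by using \eqref{eq: affine} three times. Here $H$ is a suitable multiple of $h$.
\begin{enumerate}
\item $Du$ maps a scaled copy of $S_h(y_0)$ into $\Sbar_H(x_0)\cap\Sbar_H(x_1)$.
\item $Dv$ maps a scaled copy of $\Sbar_H(x_1)$ into $S_h(y_0)$.
\item By conservation of mass, $G(x_0,\cdot)\le H$ on a fixed fraction of $\Sbar_H(x_1)$. It follows that $G(x_0,\cdot)\le CH$ on all of $\Sbar_H(x_1)$, and this set contains $y_1$.
\end{enumerate}
The resulting bound is the engulfing property of sections. It rules out corners of $u$ and of $v$ in the same way. For a general cost, the only essential change is that the factor $t$ in \eqref{eq: affine} becomes a power of $t$.

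\subsection{The contributions of this paper}
What is new here, to our knowledge, is the direct proof of engulfing by these three steps, with no previous knowledge of strict convexity. It replaces the two pointwise estimates, the localization theorem and the boundary analysis of \cite[Sections 3--6 and Appendix]{GK15}. It also yields the differentiability statement, which \cite{GK15} quotes from \cite{C92,FKM13}. The only result from optimal transport that we quote is Kantorovich duality.

Several ingredients have precedents. The convexity of sections goes back to Loeper \cite{L09}. The use of (QQConv) to control the image of a shrunken section appears in \cite[Section 3]{GK15}. For the quadratic cost, Jhaveri and Savin \cite[Section 3]{JS22} argue by mass balance and compare sections of $u$ with sections of $v$; they derive this comparison, and engulfing, from an Aleksandrov estimate. An elementary inclusion close to our steps (1) and (2) is in Collins and Tong \cite[Proposition 2.6]{CT25}. The engulfing property was studied by Guti\'errez and Huang \cite{GH00}. The idea of deriving regularity from it is due to Forzani and Maldonado \cite{FM04}; see also \cite{CP20}. It is used in \cite{FKM13,GK17} to obtain H\"older estimates once strict convexity is known.

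\subsection{Organization of paper}
Section~\ref{sec: elements} contains the hypotheses and the definition of weak solution. The Harnack inequality is proved in Section~\ref{sec: Harnack}, and the engulfing estimate in Section~\ref{sec: engulfing}. Section~\ref{sec: strict} concludes the proofs of Theorems~\ref{thm: OT} and~\ref{thm: main}.

\section{Elements of $c$-convex geometry}\label{sec: elements}

\subsection{Set up and notation}\label{sub: setup}
Points of $\Omega$ are denoted by $x$ and points of $\Omegabar$ by $y$. We write $D$ and $\Dbar$ for the differentials in these variables, $d$ for distance, and $|\cdot|$ for volume. The cost $c$ is $C^1$ on the closure of $\Omega\times\Omegabar$, and its mixed second derivatives are continuous on $\Omega\times\Omegabar$. Put
\[
p_y(x):=-\Dbar c(x,y)\in T^*_y\bar M,\qquad \bar p_x(y):=-Dc(x,y)\in T^*_xM,
\]
and write $[A]_y:=p_y(A)$ for $A\subset\Omega$ and $[B]_x:=\bar p_x(B)$ for $B\subset\Omegabar$. The following hypotheses are in force from now on. They are those of \cite{GK15}, with the parts we do not need left out.

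\medskip
\noindent\textbf{(Twist)} For $x\in\Omega$ and $y\in\Omegabar$, the maps $p_y$ on $\Omega$ and $\bar p_x$ on $\Omegabar$ are injective.

\smallskip
\noindent\textbf{(Nondeg)} The differentials of these maps are invertible at every point.

\smallskip
\noindent\textbf{(DomConv)} The supports $X\subset\Omega$ and $Y\subset\Omegabar$ are compact. The set $[\Omega]_y$ is convex for each $y\in Y$, and $[Y]_x$ is convex for each $x\in\Omega$.

\medskip
Thus $p_y$ and $\bar p_x$ are $C^1$ coordinate charts. Angle brackets will denote convex combinations, of points or of sets, formed in these charts. For example, if $y\in Y$, $x_0\in\Omega$ and $A\subset\Omega$, then
\[
\comb{tx_0+(1-t)A}{y}:=p_y^{-1}\big(t\,p_y(x_0)+(1-t)[A]_y\big).
\]
Combinations $\comb{\cdots}{x}$ in $Y$ are defined in the same way. The curves
\[
x(s)=\comb{(1-s)x_0+sx_1}{y_0},\qquad y(s)=\comb{(1-s)y_0+sy_1}{x_0},\qquad 0\le s\le1,
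\]
are called \emph{$c$-segments}.

\medskip
\noindent\textbf{(QQConv)} There is a constant $Q\ge1$ with the following property. Given $x_0,x_1\in\Omega$ and $y_0,y_1\in Y$, let $x(s)$ and $y(s)$ be as above, and set
\[
\Delta(x,y):=c(x,y_0)+c(x_0,y)-c(x,y)-c(x_0,y_0).
\]
Then for all $s\in[0,1]$,
\[
\Delta(x(s),y_1)\le Qs\,\Delta(x_1,y_1)_+,\qquad \Delta(x_1,y(s))\le Qs\,\Delta(x_1,y_1)_+ .
\]

\medskip
The Jacobians of the charts are continuous and nonzero on the compact set $X\times Y$. Hence there is $J\ge1$ such that
\begin{equation}\label{eq: Jacobian}
J^{-1}|A|\le|[A]_y|\le J|A|,\qquad J^{-1}|B|\le|[B]_x|\le J|B|
\end{equation}
for all $(x,y)\in X\times Y$ and all compact $A\subset X$, $B\subset Y$.

\subsection{$c$-convex functions and weak solutions}
Given a continuous function $v$ on $Y$, define a locally Lipschitz $c$-convex function $u$ on $\Omega$, and a function $G$ on $\Omega\times Y$, by
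\begin{equation}\label{eq: u}
u(x):=\max_{y\in Y}\,\{-c(x,y)-v(y)\},\qquad G(x,y):=u(x)+v(y)+c(x,y)\ge0 .
\end{equation}
For $x\in\Omega$ and $y\in Y$ put
\[
\partial_cu(x):=\{y'\in Y\mid G(x,y')=0\},\qquad \partial_cv(y):=\{x'\in X\mid G(x',y)=0\},
\]
and define $\partial_cu(A)$ and $\partial_cv(B)$ by taking unions. These maps send compact sets to compact sets, and $\partial_cu(x)$ is never empty. We say $u$ is \emph{strictly $c$-convex at $x_0$} if, for each $y_0\in\partial_cu(x_0)$, the point $x_0$ is the only zero of $G(\cdot,y_0)$ in $\Omega$.

\begin{DEF}\label{def: weak}
A function $u$ of the form \eqref{eq: u} is a \emph{weak solution} if $\partial_cv(y)\neq\emptyset$ for every $y\in Y$, and there is a constant $\Lambda$ such that
\begin{equation}\label{eq: balance}
|A|\le\Lambda\,|\partial_cu(A)|,\qquad |B|\le\Lambda\,|\partial_cv(B)|
\end{equation}
for all compact $A\subset X$ and $B\subset Y$.
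\end{DEF}

The next lemma is standard.

\begin{lem}\label{lem: potential}
Assume \eqref{eq: densities}. Then there is a weak solution $u$ such that a map $T$ with $T_\#\mu=\bar\mu$ is optimal exactly when $T(x)\in\partial_cu(x)$ for $\mu$-a.e.\ $x$. Such a map exists, and it is unique $\mu$-a.e.
\end{lem}

\begin{proof}
We use Kantorovich duality for a continuous cost on compact spaces \cite[Theorem 5.10]{Vil09}. It provides a measure $\gamma$ on $X\times Y$ with marginals $\mu$ and $\bar\mu$, and functions $u_0\in C(X)$ and $v\in C(Y)$, such that $u_0(x)+v(y)+c(x,y)\ge0$ with equality on $\spt\gamma$. Define $u$ and $G$ by \eqref{eq: u}. Then $u\le u_0$ on $X$, so $G=0$ on $\spt\gamma$. Since $\spt\gamma$ projects onto $Y$, no $\partial_cv(y)$ is empty.

For compact $A\subset X$ we have $\mu(A)=\gamma(A\times Y)\le\bar\mu(\partial_cu(A))$. Likewise $\bar\mu(B)\le\mu(\partial_cv(B))$ for compact $B\subset Y$. Integrating $\alpha_1\bar\rho(y)\le\rho(x)\le\alpha_2\bar\rho(y)$ in one variable at a time shows that $\rho$ and $\bar\rho$ lie between positive constants a.e.\ on $X$ and $Y$. This gives \eqref{eq: balance}.

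At almost every $x$ the function $u$ is differentiable. There $G(x,y)=0$ forces $Du(x)=\bar p_x(y)$, which determines $y$ by (Twist). So $\gamma$ is induced by a map, along whose graph $G$ vanishes. Finally, the cost of any $T$ with $T_\#\mu=\bar\mu$ equals $\int G(x,T(x))\,d\mu-\int u\,d\mu-\int v\,d\bar\mu$, and the remaining claims follow.
\end{proof}

\begin{rem}\label{rem: Aleksandrov}
An Aleksandrov solution in \cite{GK15} is a $c$-convex function $u$ on $\Omega$ whose $c$-subdifferential takes values in $Y$ and satisfies
\[
\alpha_1|A\cap X|\le|\partial_cu(A)|\le\alpha_2|A\cap X|\qquad\text{for Borel }A\subset\Omega .
\]
We read this as including the boundary condition that $\partial_cu(\Omega)$ has full measure in $Y$. That condition is used in the last step of \cite[Section 6]{GK15}, and without it $Y$ could be enlarged at will.

Such a $u$ is a weak solution, with $v(y)=\sup_{x\in\Omega}\{-c(x,y)-u(x)\}$. Indeed, $\partial_cu(X)$ is compact and has full measure in $Y$, so it equals $Y$. Consequently $B\subset\partial_cu(\partial_cv(B))$ for $B\subset Y$, and \eqref{eq: balance} holds with $\Lambda=\max\{\alpha_1^{-1},\alpha_2\}$.
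\end{rem}

\section{A Harnack inequality on sections}\label{sec: Harnack}

From here on $u$ is a weak solution. For $h\ge0$, $x\in\Omega$ and $y\in Y$, define the \emph{sections}
\[
S_h(y):=\{x'\in\Omega\mid G(x',y)\le h\},\qquad \Sbar_h(x):=\{y'\in Y\mid G(x,y')\le h\}.
\]
The following lemma is the analogue of \eqref{eq: affine}. It is the only place where (QQConv) is used.

\begin{lem}\label{lem: Harnack}
Let $x_0\in\Omega$ and $y_0\in Y$ satisfy $G(x_0,y_0)\le h$, and let $0<t\le1$. Then $[S_h(y_0)]_{y_0}$ and $[\Sbar_h(x_0)]_{x_0}$ are convex, and the following hold.
\begin{enumerate}
\item[(a)] If $x\in\comb{tx_0+(1-t)S_h(y_0)}{y_0}$ and $y\in Y$, then
\[
G(x_0,y)\le t^{-Q}\big(G(x,y)+h\big)-\big(h-G(x_0,y_0)\big).
\]
\item[(b)] If $y\in\comb{ty_0+(1-t)\Sbar_h(x_0)}{x_0}$ and $x\in\Omega$, then
\[
G(x,y_0)\le t^{-Q}\big(G(x,y)+h\big)-\big(h-G(x_0,y_0)\big).
\]
\end{enumerate}
\end{lem}

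\begin{proof}
Take $x_1\in S_h(y_0)$ and $y\in Y$. Let $x(s)=\comb{(1-s)x_0+sx_1}{y_0}$ and
\[
g(s):=G(x(s),y)-G(x(s),y_0)+h .
\]
Then $g(0)\ge0$ and $g(1)\ge0$. The terms containing $u$ cancel, so $g$ is $C^1$, and (QQConv) reads
\begin{equation}\label{eq: g}
g(0)-g(s)\le Qs\,\big(g(0)-g(1)\big)_+ .
\end{equation}
The corresponding inequality holds for the reversed $c$-segment, and for every subsegment.

Starting from the endpoint where $g$ is smaller, we find $g\ge\min\{g(0),g(1)\}\ge0$ on $[0,1]$. For a given $s$ we may choose $y\in\partial_cu(x(s))$, and then $g(s)\ge0$ says that $x(s)\in S_h(y_0)$. As $x_0$ and $x_1$ can be any two points of $S_h(y_0)$, the set $[S_h(y_0)]_{y_0}$ is convex.

Now let $y$ be arbitrary again, and apply \eqref{eq: g} to the subsegment from $x(s)$ to $x_1$. Since $g\ge0$, we get
\[
g(s)-g\big(s+\sigma(1-s)\big)\le Q\sigma\,g(s),\qquad 0<\sigma\le1 .
\]
Dividing by $\sigma$ and letting $\sigma\to0$ gives $(1-s)g'(s)+Qg(s)\ge0$. Thus $(1-s)^{-Q}g(s)$ is nondecreasing on $[0,1)$. With $s=1-t$ we obtain
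\[
g(0)\le t^{-Q}g(s)\le t^{-Q}\big(G(x(s),y)+h\big),
\]
which is (a).

The statements about $\Sbar_h(x_0)$ follow by exchanging the variables. For this we use the convexity of $[Y]_{x_0}$, the second inequality in (QQConv), and the fact that $\partial_cv(y)$ is nonempty for every $y\in Y$.
\end{proof}

\section{The engulfing estimate}\label{sec: engulfing}

\begin{thm}\label{thm: engulfing}
For each compact $K\subset\Xint$ there is a constant $C_K$ such that
\[
G(x_0,y_1)\le C_K\max\{G(x_0,y_0),\ G(x_1,y_0),\ G(x_1,y_1)\}
\]
for all $x_0\in K$, $x_1\in X$ and $y_0,y_1\in Y$.
\end{thm}

\begin{proof}
We first fix a scaling factor. By (Twist) and compactness, there is $r>0$ such that $p_y(x_0)$ is at distance at least $r$ from $[\partial X]_y$ for all $x_0\in K$ and $y\in Y$. Since $\Dbar c$ is bounded, we can choose $0<\epsilon\le\frac13$ with $2\epsilon\diam[\Omega]_y<r$ for all $y\in Y$. A $c$-segment that starts at $x_0\in K$ cannot reach $\partial X$ for $s\le2\epsilon$, so
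\begin{equation}\label{eq: epsilon}
\comb{(1-2\epsilon)x_0+2\epsilon\,\Omega}{y}\subset X,\qquad x_0\in K,\ y\in Y.
\end{equation}
Below, $\lesssim$ denotes an inequality up to a factor depending only on $n$, $Q$, $J$, $\Lambda$ and $\epsilon$.

Let $h$ be any number larger than twice the maximum in the statement, and put
\[
H:=\epsilon^{-Q}h,\qquad S:=S_h(y_0),\qquad \Sbar:=\Sbar_H(x_1),\qquad E:=\Sbar\cap\Sbar_H(x_0).
\]
Then $x_0,x_1\in S$ and $y_0,y_1\in\Sbar$, and the sets $S\cap X$, $\Sbar$ and $E$ are compact. Also $|S\cap X|>0$, because $G(x_0,y_0)<h$ and $x_0\in\Xint$.

\smallskip
\emph{Step 1: $|S\cap X|\lesssim|E|$.} Consider the following scaled copy of $S\cap X$:
\[
A:=\comb{(1-2\epsilon)x_0+\epsilon x_1+\epsilon(S\cap X)}{y_0}.
\]
By \eqref{eq: epsilon}, $A\subset X$. In this combination both $x_0$ and $x_1$ have weight at least $\epsilon$. Since $[S]_{y_0}$ is convex, it follows that
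\[
A\subset\comb{\epsilon x_i+(1-\epsilon)S}{y_0},\qquad i=0,1 .
\]
If $x\in A$ and $G(x,y)=0$, then Lemma~\ref{lem: Harnack}(a), applied at $(x_i,y_0)$, gives $G(x_i,y)\le\epsilon^{-Q}h=H$ for $i=0,1$. Hence $\partial_cu(A)\subset E$. By \eqref{eq: Jacobian} and \eqref{eq: balance}, $|S\cap X|\lesssim|A|\lesssim|E|$.

\smallskip
\emph{Step 2: $|\Sbar|\lesssim|S\cap X|$.} Define $t\in(0,1)$ by $t^{-Q}=1+\frac12\epsilon^Q$, and let
\[
B:=\comb{ty_0+(1-t)\Sbar}{x_1}\subset Y .
\]
If $y\in B$ and $G(x,y)=0$, then Lemma~\ref{lem: Harnack}(b), applied at $(x_1,y_0)$ with height $H$, gives
\[
G(x,y_0)\le(t^{-Q}-1)H+G(x_1,y_0)\le\tfrac h2+\tfrac h2=h .
\]
Hence $\partial_cv(B)\subset S\cap X$. By \eqref{eq: Jacobian} and \eqref{eq: balance}, $|\Sbar|\lesssim|B|\lesssim|S\cap X|$.

\smallskip
\emph{Step 3.} The first two steps and \eqref{eq: Jacobian} show that
\[
|[E]_{x_1}|\ge\delta\,|[\Sbar]_{x_1}|>0
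\]
for some $\delta\in(0,1)$ depending only on $n$, $Q$, $J$, $\Lambda$ and $\epsilon$. Fix $\tau\in(0,1)$ with $(1-\tau)^n>1-\delta$. The set $\comb{\tau y_1+(1-\tau)\Sbar}{x_1}$ lies in $\Sbar$, and in the chart $\bar p_{x_1}$ it occupies the fraction $(1-\tau)^n$ of the volume of $\Sbar$. It must therefore contain a point $y\in E$. Lemma~\ref{lem: Harnack}(b), applied at $(x_1,y_1)$ with height $H$, now gives
\[
G(x_0,y_1)\le\tau^{-Q}\big(G(x_0,y)+H\big)\le2\tau^{-Q}H=2(\tau\epsilon)^{-Q}h .
\]
Letting $h$ decrease to twice the maximum proves the theorem, with $C_K=4(\tau\epsilon)^{-Q}$.
\end{proof}

\section{Differentiability and strict $c$-convexity}\label{sec: strict}

We begin with an observation that holds for any $u$ of the form \eqref{eq: u}. Suppose $G(x_k,y_k)=0$ and $(x_k,y_k)\to(x_\infty,y_\infty)$ in $X\times Y$. Then $G(x_\infty,y_\infty)=0$, and for large $k$,
\begin{equation}\label{eq: cross}
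\begin{split}
G(x_\infty,y_k)+G(x_k,y_\infty)&=c(x_\infty,y_k)+c(x_k,y_\infty)-c(x_k,y_k)-c(x_\infty,y_\infty)\\
&\le C\,d(x_k,x_\infty)\,d(y_k,y_\infty),
\end{split}
\end{equation}
because the mixed derivatives of $c$ are bounded near $(x_\infty,y_\infty)$. Both terms on the left are nonnegative, so each obeys this bound. Combined with Theorem~\ref{thm: engulfing}, this shows that $G$ vanishes to first order in each variable.

\begin{lem}\label{lem: first order}
Let $x_0\in\Xint$ and $y_0\in\partial_cu(x_0)$. Then
\begin{align}
G(x,y_0)&=o(d(x,x_0))\qquad\text{as }x\to x_0,\label{eq: x}\\
G(x_0,y)&=o(d(y,y_0))\qquad\text{as }y\to y_0\text{ in }Y.\label{eq: y}
\end{align}
\end{lem}

\begin{proof}
It suffices to prove each estimate along a subsequence of any given sequence. Let $K\subset\Xint$ be a compact neighborhood of $x_0$.

Given $x_k\to x_0$ in $K$, choose $y_k\in\partial_cu(x_k)$, and pass to a subsequence along which $y_k$ converges. Apply Theorem~\ref{thm: engulfing} with $(x_k,x_0,y_k,y_0)$ in place of $(x_0,x_1,y_0,y_1)$, and then \eqref{eq: cross}:
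\[
G(x_k,y_0)\le C_K\,G(x_0,y_k)=o(d(x_k,x_0)).
\]
Given $y_k\to y_0$ in $Y$, choose $x_k\in\partial_cv(y_k)\subset X$, and pass to a subsequence along which $x_k$ converges. Apply Theorem~\ref{thm: engulfing} to $(x_0,x_k,y_0,y_k)$, and then \eqref{eq: cross}:
\[
G(x_0,y_k)\le C_K\,G(x_k,y_0)=o(d(y_k,y_0)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $x_0\in\Xint$ and $y_0\in\partial_cu(x_0)$. By \eqref{eq: x}, $u$ is differentiable at $x_0$ with $Du(x_0)=\bar p_{x_0}(y_0)$. By (Twist) this determines $y_0$, so $\partial_cu$ is single valued on $\Xint$. Its graph is closed and $Y$ is compact, so it is continuous there. Hence $u\in C^1(\Xint)$.

Next suppose that $x_1\in\Xint$ also satisfies $G(x_1,y_0)=0$, and let $f:=c(x_0,\cdot)-c(x_1,\cdot)$. Subtracting the estimates \eqref{eq: y} for $x_0$ and for $x_1$ gives
\[
f(y)-f(y_0)=o(d(y,y_0))\qquad\text{as }y\to y_0\text{ in }Y .
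\]
So $df(y_0)$ annihilates the initial velocity of each $c$-segment $\comb{(1-s)y_0+sy_1}{x_0}$ with $y_1\in Y$. These velocities span $T_{y_0}\bar M$, since $[Y]_{x_0}$ has positive volume. Thus $p_{y_0}(x_0)=p_{y_0}(x_1)$, and $x_1=x_0$ by (Twist).

We have shown that the contact set $S_0(y_0)$ meets the open set $\Xint$ only at $x_0$. It is connected by Lemma~\ref{lem: Harnack}, so $S_0(y_0)=\{x_0\}$. That is, $u$ is strictly $c$-convex at $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: OT}]
By Lemma~\ref{lem: potential}, the optimal map agrees a.e.\ on $X$ with $\partial_cu$ for a weak solution $u$. We have just seen that $\partial_cu$ is a continuous single valued map on $\Xint$. It is injective there because $u$ is strictly $c$-convex.
\end{proof}

\end{document}
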